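# Entropies of random graph ensembles with many short loops: the Strauss model and its quartic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum entropy graph ensembles with a finite number of short loops per node have mostly been studied through approximations. We calculate their Shannon entropies rigorously when the constraints are low moments of the adjacency spectrum. For the Strauss model on $N$ nodes, with second moment $k$ and third moment $m$, the entropy lies $\frac12 m\log(N/k)+o(1)$ below the Erdős–Rényi value, and the two ensembles become indistinguishable. Our main result concerns the ensemble in which the fourth moment is also prescribed. Throughout the interior of the attainable region, and for both hard and soft constraints, we obtain its entropy in orders $N\log N$ and $N$. Its typical graphs are locally random trees of small cliques. We also find the entropy of the separable ensembles that describe immune networks and protein complexes.

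## 1. Motivation and background

Biological and social networks contain a number of short loops that is proportional to their size. An unbiased null model for such a network should reproduce these loops and otherwise have maximal entropy. Roberts and Coolen [1] identified three entropy calculations on the way to such models.

The first concerns the Strauss model [2], which fixes the expected numbers of links and triangles. Its entropy was estimated in [1] from a Poissonian ansatz, which gave a solution only at low triangle densities, and from the expansion of Burda et al. [3], in which the triangle density vanishes. The second concerns ensembles that also fix higher spectral moments. These were proposed in [1] as a remedy for the clumping of the Strauss model, with a replica scheme that was left unevaluated. The third concerns the separable ensemble behind the immune model of [4], and was left open.

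A good deal is now known about the clumping itself [5, 6]. Liu, Liu and Lu [7] treat triangle couplings that scale as powers of $N$, but not the critical coupling $3\log N/N$ that we will need. For dense graphs, soft constraints can produce mixtures of Erdős–Rényi (ER) graphs [8]. Sparse ER graphs conditioned on having many triangles develop one near-clique [9, 10]. Chakraborty, van der Hofstad and den Hollander suggested penalising overlapping triangles [9], and obtained a well-behaved ensemble by rewarding the nodes that lie in triangles [11].

For regular graphs with extensively many triangles, van der Hoorn, Lippner and Mossel [12] found the entropy in order $N\log N$, and showed that the triangles collect in isolated cliques. Spectral constraints have been solved for 2-regular graphs [13]. For higher degrees they have been analysed with non-rigorous replica methods [14, 15], in the regime where loops are rare. Harangi [16] determined which triangle and square densities regular graphs can have.

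In this paper we solve the first and third problems, and the second at fourth order, without any constraint on individual degrees. Section 2 expresses the moments as sums of local terms. Section 3 treats the Strauss model, Section 4 its quartic extension, and Section 5 the separable ensembles.

Three ingredients of Section 4 have earlier sources. The random ordering of nodes is taken from [12]. The symmetrisation step goes back to Zykov [17], and the reduction to neighbourhoods made of cliques is in the spirit of [16]. The graphs that turn out to be typical are those of the clustered configuration models [18, 19], which were introduced as constructions and emerge here from entropy maximisation.

## 2. Modelling with spectral moments – loops seen from a node

### 2.1. Hard and soft constrained ensembles

Let $G$ be the set of simple nondirected graphs on $\{1,\dots,N\}$, identified with their adjacency matrices $\mathbf c$. The moments of the spectrum $\varrho(\mu|\mathbf c)$ are
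$$\omega_\ell(\mathbf c)=\int\! d\mu\,\mu^\ell\varrho(\mu|\mathbf c)=N^{-1}\,{\rm Tr}\,\mathbf c^\ell. \tag{1}$$
A graph with $E$ links and $T$ triangles has $\omega_2=2E/N$ and $\omega_3=6T/N$.

The *hard* ensemble of order $L$ is the uniform measure on the graphs with prescribed $\omega_2,\dots,\omega_L$. The *soft* ensemble maximises $S[p]=-\sum_{\mathbf c}p(\mathbf c)\log p(\mathbf c)$ subject to prescribed averages $\langle\omega_2\rangle,\dots,\langle\omega_L\rangle$. For interior target values it is an exponential ensemble, with generating function
$$\phi[\hat\varrho]=\frac1N\log\sum_{\mathbf c\in G}e^{N\int d\mu\,\hat\varrho(\mu)\varrho(\mu|\mathbf c)} \tag{2}$$
and $\hat\varrho$ a polynomial of degree at most $L$. The soft ensemble with $L=3$ is the Strauss model.

Our upper bounds use Gibbs' inequality: for any positive weights $V(\mathbf c)$,
$$S[p]\le-\langle\log V\rangle_p+\log\sum_{\mathbf c\in G}V(\mathbf c). \tag{3}$$
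We write $h$ for the binary entropy function, and $C$ for constants that do not depend on $N$.

### 2.2. Neighbourhood graphs

Let $H_i$ be the graph induced on the neighbours of node $i$. The degree of a node $a$ within $H_i$ equals the number of triangles on the link $ia$. For any graph $H$ with $d$ nodes, degrees $t_a$, and $P$ triples of nodes that span exactly two links, we define
$$w_2=d,\qquad w_3=\sum_a t_a,\qquad w_4=2d^2-d+\sum_a t_a(t_a-1)+2P,\qquad \sigma=\sum_a\frac1{t_a+2}. \tag{4}$$
We put $\mathbf w=(w_2,w_3,w_4)$, $\boldsymbol\omega=(\omega_2,\omega_3,\omega_4)$ and $\sigma(\mathbf c)=\sum_i\sigma(H_i)$. Note that $w_2,w_3\le d^2\le w_4$.

**Lemma 1.** *Let $X(\mathbf c)$ be eight times the number of squares (4-cycles) without a chord. Then*
$$N\boldsymbol\omega(\mathbf c)=\sum_i\mathbf w(H_i)+(0,0,X(\mathbf c)). \tag{5}$$

*Proof.* The first two components are immediate. Let $d_i$ be the degrees of $\mathbf c$, and $n_{ij}$ the number of common neighbours of $i\ne j$. Since $\sum_{i\ne j}n_{ij}=\sum_id_i(d_i-1)$,
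$${\rm Tr}\,\mathbf c^4=\sum_i(2d_i^2-d_i)+\sum_{i\ne j}n_{ij}(n_{ij}-1).$$
The last sum counts tuples $(i,j,a,b)$ in which $a\ne b$ are common neighbours of $i\neq j$. Tuples with $c_{ij}=1$ give the terms $t_a(t_a-1)$. Tuples with $c_{ij}=0$ and $c_{ab}=1$ are the oriented induced paths $i,b,j$ in $H_a$, and give the terms $2P$. The remaining tuples give $X$. ∎

## 3. Strauss model – the entropy without approximation

Fix $k,m>0$ and let $p_{\rm s}$ be the soft ensemble with $\langle\omega_2\rangle=k$ and $\langle\omega_3\rangle=m$. Let $p_{\rm ER}$ be the ER measure with link probability $p_0=k/(N-1)$. Its entropy is $S_{\rm ER}=Mh(p_0)$, with $M=\binom N2$.

**Theorem 1.** *For all $k,m>0$, as $N\to\infty$,*
$$S[p_{\rm s}]=S_{\rm ER}-\tfrac12m\log(N/k)+o(1),\qquad \sum_{\mathbf c\in G}|p_{\rm s}(\mathbf c)-p_{\rm ER}(\mathbf c)|\to0. \tag{6}$$

### 3.1. A trial measure

Take the complete graph with probability $f$, and otherwise an ER graph with link probability $p_1$. The constraints read
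$$(1-f)p_1+f=p_0,\qquad (1-f)p_1^3+f=\frac m{(N-1)(N-2)}.$$
For large $N$ they have a solution $f\in(0,p_0)$, by the intermediate value theorem. Both $f$ and $p_0-p_1$ equal $m/N^2+O(N^{-3})$. Put $\Lambda=h'(p_0)=\log(N/k)+O(1/N)$. Concavity of the entropy gives
$$S[p_{\rm s}]\ge(1-f)Mh(p_1)=S_{\rm ER}-\tfrac12m\Lambda+o(1).$$

### 3.2. The matching upper bound

Put $\epsilon=(\log N)^{-2}$ and $\gamma=3(1-\epsilon)\Lambda/(N-2)$. We claim that
$$Z=\langle e^{\gamma T}\rangle_{\rm ER}\to1. \tag{7}$$

*Graphs with $T\le N^{1.9}$.* Suppose that there are no $r$ link-disjoint triangles and that no link lies in $r$ triangles. Every triangle shares a link with a maximal link-disjoint family, so $T\le3(r-1)^2$. A union bound therefore gives, for all $r\geq1$,
$$p_{\rm ER}\big(T>3(r-1)^2\big)\le\frac{[\binom N3p_0^3]^r}{r!}+Mp_0\frac{[(N-2)p_0^2]^r}{r!}\le\frac{C^r}{r!}.$$
If $T\le\min(3r^2,N^{1.9})$, then $\gamma T\le\eta_Nr$ with $\eta_N=2\gamma N^{0.95}\to0$. These graphs thus contribute at most $\sum_r(e^{\eta_Nr}-1)C^r/r!\to0$ to $Z-1=\langle e^{\gamma T}-1\rangle_{\rm ER}$.

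*Graphs with $T>N^{1.9}$.* Write $E=\binom y2$ with real $y\in[2,N]$. Lovász's form of the Kruskal–Katona theorem [20] states that $T\le\binom y3=E(y-2)/3$. Hence $E\ge N^{1.25}$ for large $N$. Since $p_{\rm ER}(\mathbf c)\le e^{-\Lambda E}$, we also have
$$p_{\rm ER}(\mathbf c)\,e^{\gamma T}\le\exp\big(-\Lambda E\,[1-(1-\epsilon)y/N]\big).$$

If $y\le N/5$, this is at most $e^{-4\Lambda E/5}$. There are at most $(2N^{0.75})^E$ graphs with $E$ links, so the total contribution is at most $\sum_{E\ge1}(CN^{-0.05})^E\to0$.

If $y>N/5$, then $E\ge N^2/60$, and the number of absent links obeys $z=M-E\le N(N-y)$. The square bracket is then at least $z/N^2+\epsilon/5$. The total contribution is at most
$$(1+e^{-\Lambda/60})^M\,e^{-\Lambda\epsilon N^2/300}\le\exp\big(CN^{2-1/60}-\Lambda\epsilon N^2/300\big)\to0.$$
This proves (7).

Now let $\tilde p=p_{\rm ER}e^{\gamma T}/Z$. As $\log p_{\rm ER}$ is affine in $E$, the relative entropy of $p_{\rm s}$ with respect to $\tilde p$ equals
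$$S_{\rm ER}-S[p_{\rm s}]-\tfrac16\gamma mN+\log Z=S_{\rm ER}-S[p_{\rm s}]-\tfrac12m\Lambda+o(1).$$
It is nonnegative, and by Section 3.1 it is at most $o(1)$. This gives the entropy in (6). The second statement follows from Pinsker's inequality and $\sum_{\mathbf c}|\tilde p-p_{\rm ER}|\le2(Z-1)$. ∎

The Poissonian estimate in [1] has leading term $(\frac12k-m)N\log N$ and breaks down at $m=k/6$. The true entropy has neither feature. A typical Strauss graph has only $O(1)$ triangles, and the constraint is met by rare graphs that contain very many.

## 4. The quartic ensemble – an 'anharmonic oscillator' of loopy graphs

### 4.1. Definitions and main result

We now prescribe $\mathbf x=(k,m,q)$ for $\boldsymbol\omega$, with $k,m>0$. Every graph has $N\boldsymbol\omega=(2E,6T,2E+4W)$ for some integer $W$. In the hard ensemble we therefore prescribe any sequence $\mathbf x_N=\mathbf x+O(1/N)$ for which $N\mathbf x_N$ has this form.

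A *type* $\kappa=(\kappa_1,\kappa_2,\dots)$ is a neighbourhood graph made of $\kappa_j$ disjoint copies of the complete graph $K_j$, for each $j$. The types are exactly the graphs with $P=0$. A node of type $\kappa$ lies in $\kappa_j$ maximal cliques of size $j+1$, and (4) becomes
$$w_2=d=\sum_jj\kappa_j,\quad w_3=\sum_jj(j-1)\kappa_j,\quad w_4=2d^2-d+\sum_jj(j-1)(j-2)\kappa_j,\quad\sigma=\sum_j\frac{j\kappa_j}{j+1}. \tag{8}$$

A *profile* $\pi$ is a finitely supported probability distribution on types. We write $\mathbf w(\pi)$, $\sigma(\pi)$ and $n_j$ for the averages of $\mathbf w$, $\sigma$ and $\kappa_j$, and define
$$\Sigma(\pi)=-\sum_\kappa\pi_\kappa\log\Big(\pi_\kappa\prod_j\kappa_j!\Big)+\sum_j\frac{n_j}{j+1}\big(j\log n_j-j-\log j!\big). \tag{9}$$
Let $\hat\Sigma$ be the least concave majorant of $\Sigma$. On the profiles over a finite set of types, $\Sigma$ is continuous. By Carathéodory's theorem $\hat\Sigma$ is then upper semicontinuous, and each of its values is attained by a finite mixture.

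We need two linear programmes:
$$q_{\min}(k,m)=\inf\{w_4(\pi):w_2(\pi)=k,\ w_3(\pi)=m\},\qquad s(\mathbf x)=\sup\{\sigma(\pi):\mathbf w(\pi)=\mathbf x\}. \tag{10}$$
Let $\mathcal F$ be the set of profiles that attain $s(\mathbf x)$.

**Theorem 2.**

*(a) If $q<q_{\min}(k,m)$, then for no $N$ is there a measure on $G$ with $\langle\boldsymbol\omega\rangle=\mathbf x$.*

*(b) If $q>q_{\min}(k,m)$, then $\mathcal F$ is a nonempty polytope of profiles over a finite set of types. Both ensembles exist for large $N$, and*
$$\frac{S_{\rm hard}}N=s(\mathbf x)\log N+\max_{\mathcal F}\Sigma+o(1),\qquad\frac{S_{\rm soft}}N=s(\mathbf x)\log N+\max_{\mathcal F}\hat\Sigma+o(1). \tag{11}$$

*(c) Let $\hat\varrho(\mu)=\sum_{\ell=2}^4(\nu_\ell-\lambda_\ell\log N)\mu^\ell$, with fixed real coefficients and $\lambda_4>0$. Let $\lambda_0$ be the maximum of $\sigma-\boldsymbol\lambda\cdot\mathbf w$ over all types, and $\mathcal A$ the finite set of maximisers. Then*
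$$\phi[\hat\varrho]=\lambda_0\log N+\max_{\pi\ {\rm on}\ \mathcal A}\big[\Sigma(\pi)+\boldsymbol\nu\cdot\mathbf w(\pi)\big]+o(1). \tag{12}$$

The proof occupies Sections 4.2–4.5. We first show that types are better than all other neighbourhoods. We then show that describing a graph costs about $\sigma(\mathbf c)\log N$, and compute the correction of order $N$.

### 4.2. Why cliques are optimal

**Lemma 2.** *If $H$ is not a type, there are two graphs on the same nodes whose average $w_3$ equals $w_3(H)$, whose average $\sigma$ is at least $\sigma(H)$, and whose average $w_4$ is less than $w_4(H)$.*

*Proof.* Since $P>0$, there is a link $ab$ such that the number $u$ of other nodes adjacent to exactly one of $a,b$ is positive. Keep this link and toss a fair coin. On heads, replace the other neighbours of $b$ by those of $a$. On tails, do the reverse.

The degrees of $(a,b)$ become $(t_a,t_a)$ or $(t_b,t_b)$, so their expected contribution to any sum over degrees is unchanged. Each of the $u$ nodes changes its degree by $\pm1$ with equal probabilities, and no other degree changes. On average, therefore, $w_3$ is preserved, $\sigma$ grows by convexity, and $\sum t(t-1)$ grows by $u$.

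It remains to follow $P$. Triples that avoid $a$ and $b$ are unaffected. The pair of triples $\{a,i,j\}$, $\{b,i,j\}$ becomes two copies of the first or two copies of the second, which has no effect on average. Among the triples $\{a,b,i\}$, exactly $u$ spanned two links before the change, and none does afterwards. So $P$ falls by $u$ on average, and $w_4$ changes by $u-2u<0$. ∎

This already proves Theorem 2(a). By Lemma 1, a measure with $\langle\boldsymbol\omega\rangle=\mathbf x$ induces a distribution of neighbourhood graphs with means $w_2=k$, $w_3=m$ and $w_4\le q$. Among the distributions on graphs with fewer than $N$ nodes that have the first two means, take one with the smallest mean $w_4$. By Lemma 2 it is a profile, so $q\ge q_{\min}$.

**Lemma 3.** *Let $\lambda_4>0$. The function $\sigma-\boldsymbol\lambda\cdot\mathbf w$ attains its maximum $\lambda_0$ over all finite graphs on a finite set $\mathcal A$ of types. There is a $\delta>0$ such that*
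$$\lambda_0+\boldsymbol\lambda\cdot\mathbf w(H)-\sigma(H)\ge\delta\,[1+w_4(H)]\qquad\text{for all }H\notin\mathcal A. \tag{13}$$

*Proof.* We have $2\sigma\le d\le w_4^{1/2}$ and $w_3^2\le d\sum_at_a^2\le2dw_4$. Hence $\sigma-\boldsymbol\lambda\cdot\mathbf w=-\lambda_4w_4+O(1+w_4^{3/4})$. Up to isomorphism, only finitely many graphs have $w_4$ below a given bound. This gives a finite set of maximisers and the bound (13). The maximisers are types by Lemma 2. ∎

Given $\mathcal A$, we call node $i$ a *defect* if $H_i\notin\mathcal A$. We put
$$D(\mathbf c)=\sum_{{\rm defects}\ i}[1+w_4(H_i)],\qquad Y=D+X.$$
Let $\pi(\mathbf c)$ be the empirical distribution of the $H_i$, with each defect counted as one fixed member of $\mathcal A$. We may assume that $\delta\le\lambda_4$. Lemmas 1 and 3 then give, for every $\mathbf c\in G$,
$$\sigma(\mathbf c)\le N[\lambda_0+\boldsymbol\lambda\cdot\boldsymbol\omega(\mathbf c)]-\delta Y(\mathbf c),\qquad|\mathbf w(\pi(\mathbf c))-\boldsymbol\omega(\mathbf c)|\le CY(\mathbf c)/N. \tag{14}$$

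**Lemma 4.** *Let $k,m>0$ and $q>q_{\min}(k,m)$. Then $\mathbf x$ is interior to the convex set $\mathcal K$ of all vectors $\mathbf w(\pi)$. There is a $\boldsymbol\lambda$ with $\lambda_4>0$ and $s(\mathbf x)=\lambda_0+\boldsymbol\lambda\cdot\mathbf x$. The set $\mathcal F$ is nonempty, and consists of the profiles on $\mathcal A$ with $\mathbf w(\pi)=\mathbf x$.*

*Proof.* The empty type, the type $dK_1$ and the type $K_d$ have $(w_2,w_3)=(0,0)$, $(d,0)$ and $(d,d(d-1))$. For large $d$ their mixtures reach any given $k,m>0$. So $q_{\min}$ is finite and convex, hence continuous, on the open quadrant, and the region $q>q_{\min}$ is open. Admixing $dK_1$ with weight $\tau/2d^2$ shifts $\mathbf w(\pi)$ by $(0,0,\tau)$ in the limit $d\to\infty$. The region therefore lies in the closure of $\mathcal K$, and by convexity in its interior.

The function $s$ is concave and finite on $\mathcal K$, so it has a supergradient $\boldsymbol\lambda$ at $\mathbf x$. With $c_0=s(\mathbf x)-\boldsymbol\lambda\cdot\mathbf x$, every type obeys $\sigma\le c_0+\boldsymbol\lambda\cdot\mathbf w$. Taking $dK_1$ with $d\to\infty$ shows that $\lambda_4\ge0$.

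Suppose that $\lambda_4=0$. The types $dK_1$, $K_d$ and the empty type then give $\lambda_2\ge\frac12$, $\lambda_3\ge0$ and $c_0\ge0$ respectively, so $s(\mathbf x)\ge k/2$. However, $\sum_at_a/(t_a+2)=d-2\sigma$ and $\sum_at_a(t_a+2)\le w_4+3w_3$. The Cauchy–Schwarz inequality thus gives
$$s(\mathbf x)\le\frac k2-\frac{m^2}{2(q+3m)}<\frac k2. \tag{15}$$
Hence $\lambda_4>0$, and Lemma 3 applies.

We have $\lambda_0\le c_0$, while averaging over profiles gives $s(\mathbf x)\le\lambda_0+\boldsymbol\lambda\cdot\mathbf x$. So $\lambda_0=c_0$. Along a maximising sequence of profiles, (13) forces $\sum_{\kappa\notin\mathcal A}\pi_\kappa[1+w_4(\kappa)]\to0$. A subsequence therefore converges to a profile on $\mathcal A$ with $\mathbf w(\pi)=\mathbf x$. By (13), such profiles are exactly the optimal ones. ∎

### 4.3. Counting trees of cliques

Let $\pi$ be a profile for which all $N\pi_\kappa$ and all $B_j=Nn_j/(j+1)$ are integers. The *configuration model* assigns types to the nodes in the proportions $\pi$, and gives each node of type $\kappa$ exactly $\kappa_j$ labelled stubs of kind $j$. The stubs of kind $j$ are partitioned uniformly into blocks of size $j+1$, and each block is turned into a clique.

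Once the types are assigned, a family of distinct cliques with these membership numbers arises from exactly $\prod_{\kappa,j}(\kappa_j!)^{N\pi_\kappa}$ configurations. The number of such families with profile $\pi$ is therefore at most
$$\Omega(\pi)=\frac{N!}{\prod_\kappa(N\pi_\kappa)!\,\prod_{\kappa,j}(\kappa_j!)^{N\pi_\kappa}}\prod_j\frac{(Nn_j)!}{B_j!\,[(j+1)!]^{B_j}}=e^{N\sigma(\pi)\log N+N\Sigma(\pi)+O(\log N)}. \tag{16}$$
The last step is Stirling's formula. Its error is uniform over the profiles on a fixed finite set of types.

**Lemma 5.** *Fix a profile $\pi$ and an integer $R\ge0$. For large $N$ there are integers $N_\kappa\le(N-R)\pi_\kappa$, with differences bounded independently of $N$ and $R$, for which the following holds. At least $e^{N\sigma(\pi)\log N+N\Sigma(\pi)-O(\log N)}$ graphs on $\sum_\kappa N_\kappa$ nodes have exactly $N_\kappa$ nodes of each type $\kappa$ and no chordless square.*

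*Proof.* Round $(N-R)\pi_\kappa$ down to a multiple of all the clique sizes that occur. Consider the bipartite multigraph of nodes and blocks, whose edges are the stubs. Call a cycle in it *short* if its length is at most 8. A configuration without short cycles gives a graph with the required properties. Its blocks are the maximal cliques of that graph, so the graph determines the family. By (16), it suffices to show that a fraction at least $N^{-C}$ of the configurations has no short cycle.

A cycle through $\ell$ nodes can be chosen in $O(N^\ell)$ ways and is present with probability $O(N^{-\ell})$. So at least half of all configurations have at most $C$ short cycles. Take a stub on a short cycle. Exchange its block with that of a stub of the same kind which lies on no short cycle and at distance more than 20. Such a stub exists, because each kind present has order $N$ stubs and all degrees are bounded.

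The exchange destroys the chosen cycle. A new short cycle would require either a short old path between the two distant sites, or a short old cycle through the second stub. So none is created. At most $C$ exchanges remove all short cycles, and each resulting configuration has only $N^{O(1)}$ preimages. ∎

### 4.4. Counting arbitrary graphs

**Lemma 6.** *For every set $U\subseteq\{1,\dots,N\}$,*
$$\sum_{\mathbf c\ {\rm on}\ U}N^{-\sigma(\mathbf c)}\prod_{i\in U}2^{-\binom{d_i}2}\le e^{|U|/2}. \tag{17}$$

*Proof.* Following [12], order the nodes and call a link *free* if no common neighbour precedes both of its ends. Let $F(\mathbf c)$ be the number of free links. In a uniformly random order, a link in $t$ triangles is free with probability $2/(t+2)$. So $F$ has mean $\sigma(\mathbf c)$, and by Jensen's inequality it suffices to prove (17) for a fixed order with $F$ in place of $\sigma$.

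Given a set $\Phi$ of links, consider the following random process. Start from $\Phi$ and visit the nodes in order. At each node, add a uniformly random graph on its current neighbours.

Suppose that $\mathbf c$ has free set $\Phi$, and that the process has chosen $H_j$ at every node $j$ before $i$. Then all links of $\mathbf c$ at $i$ are present, since each is free or lies in an earlier $H_j$. No other links are present. So the process chooses $H_i$ with probability $2^{-\binom{d_i}2}$, and it outputs $\mathbf c$ with probability at least $\prod_i2^{-\binom{d_i}2}$. These products therefore sum to at most 1 over the graphs with free set $\Phi$. Finally,
$$\sum_\Phi N^{-|\Phi|}=(1+1/N)^{\binom{|U|}2}\le e^{|U|/2}.\qquad∎$$

This bound is too crude in order $N$. We sharpen it by using it only near the defects.

**Lemma 7.** *Fix a finite nonempty set $\mathcal A$ of types. For every $\eta>0$ there is a constant $K$ such that, for large $N$,*
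$$\sum_{\mathbf c\in G}N^{-\sigma(\mathbf c)}\,e^{-N\Sigma(\pi(\mathbf c))-KD(\mathbf c)}\le e^{\eta N}. \tag{18}$$

*Proof.* Fix a small $\epsilon>0$. Every graph has $\sum_i\binom{d_i}2\le CN+D$, and $\Sigma(\pi(\mathbf c))$ is bounded. By Lemma 6, the graphs with $D\ge\epsilon N$ contribute at most 1 to (18) once $K\ge1+C/\epsilon$.

Now let $D<\epsilon N$. Call a maximal clique with at least two nodes *clean* if it contains no defect. A link at a non-defect lies in a unique maximal clique, and that clique contains all triangles on the link. Let $\mathbf c'$ be the union of the clean cliques, and let $\mathbf c''$ consist of the other links. Every triangle lies wholly in one of the two, so
$$\sigma(\mathbf c)=\sigma(\mathbf c')+\sigma(\mathbf c'').$$

Let $U$ consist of the defects and their neighbours, so that $|U|\le D<\epsilon N$. A link of $\mathbf c''$ either touches a defect or lies in a clique with one. So $\mathbf c''$ is a graph on $U$, and its degrees obey $\sum_i\binom{d''_i}2\le D+C|U|\le C\epsilon N$. Applying Lemma 6 and summing over $U$ gives
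$$\sum_{\mathbf c''}N^{-\sigma(\mathbf c'')}\le e^{N[h(\epsilon)+C\epsilon]}.$$

The numbers of clean cliques at each node define a profile $\pi'$ with $\sigma(\mathbf c')=N\sigma(\pi')$. This profile lives on the finite set of types that are componentwise at most some member of $\mathcal A$. Nodes outside $U$ keep their type, so $\pi'$ is within $\epsilon$ of $\pi(\mathbf c)$ in total variation. By uniform continuity, $|\Sigma(\pi')-\Sigma(\pi(\mathbf c))|\le\psi(\epsilon)$, where $\psi(\epsilon)\to0$ as $\epsilon\to0$. There are only polynomially many profiles $\pi'$, so (16) gives
$$\sum_{\mathbf c'}N^{-\sigma(\mathbf c')}e^{-N\Sigma(\pi')}\le N^{C}.$$

The graphs with $D<\epsilon N$ thus contribute at most $N^Ce^{N[h(\epsilon)+C\epsilon+\psi(\epsilon)]}$. Choosing $\epsilon$ small enough proves (18). ∎

### 4.5. Derivation of the entropy

*Lower bound for hard constraints.* Give each finite graph the vector
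$$\mathbf z=(\text{number of nodes},\ {\rm Tr}\,\mathbf c^2,\ {\rm Tr}\,\mathbf c^3,\ {\rm Tr}\,\mathbf c^4)=(n,\,2E,\,6T,\,2E+4W),$$
which is additive under disjoint unions. A single node, a single link, a path of two links and a triangle have $(n,E,W,T)$ equal to $(1,0,0,0)$, $(2,1,0,0)$, $(3,2,1,0)$ and $(3,3,3,1)$. Their vectors form a basis of the lattice of all vectors of this form.

By Lemmas 1 and 5, each $(1,\mathbf w(\kappa))$ is a positive multiple of the vector of some graph. By Lemma 4, $(1,\mathbf x)$ is therefore interior to the cone spanned by graph vectors. So it is a finite nonnegative combination of such vectors in which the four basis graphs have strictly positive coefficients.

Apply Lemma 5 to $\pi\in\mathcal F$. To reach $(N,N\mathbf x_N)$ we must add a graph with a prescribed lattice vector $R(1,\mathbf x)+O(1)$, where the error is bounded independently of $R$. Multiply the above combination by $R$ and round its coefficients down. What remains is a bounded integer combination of the basis vectors. For a large enough fixed $R$, the four positive coefficients absorb it. The required graph thus exists, which proves the lower bound for $S_{\rm hard}$.

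*Lower bound for soft constraints.* Take $\pi\in\mathcal F$ and a finite mixture $\pi=\sum_af_a\pi^a$ with $\sum_af_a\Sigma(\pi^a)=\hat\Sigma(\pi)$. Mix the uniform measures on the families that Lemma 5 gives for the $\pi^a$, padded with isolated nodes. The result has $\langle\boldsymbol\omega\rangle=\mathbf x+O(1/N)$. By concavity its entropy is at least $Ns(\mathbf x)\log N+N\hat\Sigma(\pi)-O(\log N)$.

By Lemmas 4 and 5, the convex hull of $\{\boldsymbol\omega(\mathbf c):\mathbf c\in G\}$ contains a fixed ball around $\mathbf x$ for large $N$. An admixture of weight $O(1/N)$ therefore makes the constraint exact. It costs only $O(\log N)$ in entropy.

*Upper bounds.* Take $\boldsymbol\lambda$ and $\mathcal A$ from Lemma 4. In either ensemble $\langle\boldsymbol\omega\rangle=\mathbf x+O(1/N)$. Inserting the weights of (18) into (3), and using (14) and $D\le Y$, we get
$$S\le Ns(\mathbf x)\log N+N\langle\Sigma(\pi(\mathbf c))\rangle-(\delta\log N-K)\langle Y\rangle+\eta N+O(\log N). \tag{19}$$
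Comparison with the lower bounds shows that $\langle Y\rangle=O(N/\log N)$.

In the hard ensemble, (14) then gives $\mathbf w(\pi(\mathbf c))\to\mathbf x$ in probability. By compactness $\pi(\mathbf c)$ approaches $\mathcal F$ in probability, so $\limsup\langle\Sigma\rangle\le\max_{\mathcal F}\Sigma$.

In the soft ensemble the same argument shows that the mean profile $\langle\pi(\mathbf c)\rangle$ approaches $\mathcal F$. Since $\langle\Sigma\rangle\le\hat\Sigma(\langle\pi(\mathbf c)\rangle)$, we get $\limsup\langle\Sigma\rangle\le\max_{\mathcal F}\hat\Sigma$. As $\eta$ is arbitrary, (11) follows.

*The generating function.* By (14), each term of the sum in (2) is at most
$$N^{N\lambda_0-\sigma(\mathbf c)}\,e^{N\boldsymbol\nu\cdot\mathbf w(\pi(\mathbf c))-(\delta\log N-C)Y(\mathbf c)}.$$
Lemma 7 now gives the upper bound in (12). Lemma 5, applied to a maximising profile, gives the lower bound. This completes the proof of Theorem 2. ∎

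### 4.6. Solution in closed form

When the average degree is large enough to accommodate the cliques, the linear programme can be solved by hand. Put
$$d_0=\lfloor k\rfloor,\qquad\vartheta=k-d_0,\qquad y=q+k-2k^2-2\vartheta(1-\vartheta).$$

**Corollary.** *Suppose that $y>0$, let $r=\lceil y/m\rceil$, and suppose that $m\le r(r+1)\lfloor k/(r+2)\rfloor$. Then $q>q_{\min}$ and*
$$s(\mathbf x)=\frac k2-\frac{2(r+1)m-y}{2(r+2)(r+3)}. \tag{20}$$
*The optimal profiles are those with mean degree $k$, degrees in $\{d_0,d_0+1\}$, and only single links and cliques of sizes $r+2$ and $r+3$, with*
$$n_{r+1}=\frac{rm-y}{r(r+1)},\qquad n_{r+2}=\frac{y-(r-1)m}{(r+1)(r+2)},\qquad n_1=k-(r+1)n_{r+1}-(r+2)n_{r+2}.$$

*Proof.* Any profile with $\mathbf w(\pi)=\mathbf x$ has $\langle d^2\rangle\ge k^2+\vartheta(1-\vartheta)$, so $\langle\sum_at_a(t_a-1)\rangle\le y$. Equality holds only if $d\in\{d_0,d_0+1\}$. We also have the identity
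$$\frac1{t+2}=\frac12-\frac{2(r+1)t-t(t-1)}{2(r+2)(r+3)}-\frac{t(t-r)(t-r-1)}{2(r+2)(r+3)(t+2)}. \tag{21}$$
The last fraction is nonnegative for integers $t\ge0$, and vanishes only for $t\in\{0,r,r+1\}$. Summing over neighbours and averaging shows that (20) is an upper bound. It is attained exactly by the stated profiles, whose $n_j$ are fixed by $k$, $m$ and $y$.

Such profiles exist. A node of degree $d_0$ or $d_0+1$ has room for $\lfloor k/(r+2)\rfloor$ cliques of either size, and this is at least $m/[r(r+1)]\ge n_{r+1}+n_{r+2}$. The remaining degree is filled with single links. The same construction works for slightly smaller $y$, so $q>q_{\min}$. ∎

Here the $n_j$ are constant on $\mathcal F$, so $\Sigma$ is strictly concave there and has a unique maximiser. Introducing Lagrange parameters for $n_{r+1}$ and $n_{r+2}$ gives
$$\max_{\mathcal F}\Sigma=\sum_j\frac{n_j}{j+1}\big(j\log n_j-j-\log j!\big)+\inf_{u,v>0}\Big[\sum_d\vartheta_d\log\frac{Z_d(u,v)}{\vartheta_d}-n_{r+1}\log u-n_{r+2}\log v\Big]. \tag{22}$$
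In this formula $\vartheta_{d_0}=1-\vartheta$, $\vartheta_{d_0+1}=\vartheta$, and
$$Z_d(u,v)=\sum_{\substack{a,b\ge0\\(r+1)a+(r+2)b\le d}}\frac{u^av^b}{a!\,b!\,[d-(r+1)a-(r+2)b]!}.$$

The two entropies in (11) can differ. Take $\mathbf x=(3,6z,15+6z)$ with $0<z<1$. By (21) with $r=1$, the only optimal profile gives weight $z$ to the type $K_3$ and weight $1-z$ to $3K_1$. Replacing one part of $K_3$ and two parts of $3K_1$ by three parts of $K_2+K_1$ lowers $w_4$ at fixed $k$ and $m$, so $q>q_{\min}$. Up to terms affine in $z$,
$$\Sigma=-\tfrac14z\log z+\tfrac12(1-z)\log(1-z),$$
which is strictly convex for $z>\frac13$. For $\frac13<z<1$ the soft entropy therefore exceeds the hard one by an amount of order $N$.

### 4.7. Stepping back – what do typical graphs look like?

Define a random rooted tree of cliques $\mathbb T(\pi)$ as follows. The type of the root has law $\pi$. Each node reached through a clique of size $j+1$ receives an independent type with law $\kappa_j\pi_\kappa/n_j$, and its other cliques consist of new nodes.

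Fix a radius and a rooted graph $B$. Let $P_\pi(B)$ be the probability that the ball of this radius around the root is $B$. Let $f_B(\mathbf c)$ be the fraction of nodes of $\mathbf c$ whose ball is $B$.

**Theorem 3.** *In both ensembles of Theorem 2(b), the expected numbers of defects and of chordless squares are $o(N/\log N)$. For every radius and every $B$, we have $f_B(\mathbf c)-P_{\pi(\mathbf c)}(B)\to0$ in probability. In the hard ensemble, $\pi(\mathbf c)$ approaches the set of maximisers of $\Sigma$ on $\mathcal F$ in probability.*

*Proof.* Comparing (19) with (11) gives $(\delta\log N-K)\langle Y\rangle\le\eta N+o(N)$ for every $\eta>0$, which is the first statement. In the hard ensemble it also gives $\langle\Sigma\rangle\to\max_{\mathcal F}\Sigma$. Since $\pi(\mathbf c)$ approaches $\mathcal F$, the last statement follows.

For the second statement, fix $\zeta>0$ and let $\mathcal B$ be the set of graphs with $|f_B(\mathbf c)-P_{\pi(\mathbf c)}(B)|>\zeta$. We show that (18) remains true with an extra factor $e^{\theta N}$ on $\mathcal B$, for some $\theta>0$ that does not depend on $\eta$. For $D\ge\epsilon N$ it suffices to increase $K$.

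For $D<\epsilon N$, the balls in $\mathbf c$ and $\mathbf c'$ agree except at roots within the given radius of $U$. A shortest path to $U$ from outside contains no defect, so there are only $O(\epsilon N)$ such roots. Moreover $P_\pi(B)$ is continuous in $\pi$, because $\mathbb T(\pi)$ never uses a kind $j$ with $n_j=0$. For small $\epsilon$, a graph in $\mathcal B$ therefore has $|f_B(\mathbf c')-P_{\pi'}(B)|>\zeta/2$.

In the configuration model, breadth-first exploration shows that the mean of $f_B$ is $P_{\pi'}(B)+o(1)$ along any convergent sequence of profiles. By compactness this holds uniformly in $\pi'$. Exchanging two stubs changes $Nf_B$ by a bounded amount. The Azuma–Hoeffding inequality for uniform permutations then bounds the probability of a deviation $\zeta/2$ by $2e^{-\theta N}$. The count (16) of the graphs $\mathbf c'$ gains this factor, as required.

Inequality (19) thus acquires the additional term $-\theta Np(\mathcal B)$. Comparison with (11) gives $p(\mathcal B)\to0$. ∎

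In the region of the Corollary, the clique sizes are set by the ratio $y/m$. If $k\ge r+3$, every node of $\mathbb T(\pi)$ lies in at least two cliques, so the tree is infinite. These ensembles have a finite density of triangles without breaking into small components, which is the behaviour sought in [15].

Theorem 3 also connects the two halves of [1]. Up to $o(N)$ links, a typical graph is the off-diagonal part of $\boldsymbol\xi^\dagger\boldsymbol\xi$, where the clique–node incidence matrix $\boldsymbol\xi$ is locally tree-like. This is the structure that makes the immune model of [4] solvable.

## 5. Entropy of the separable immune and protein ensembles

Consider $\alpha N$ independent patterns $\xi^\mu$ of length $N$, whose entries are independently nonzero with probability $a/N$. The nonzero entries take $b$ equally likely values: $+1$ for protein complexes ($b=1$), and $\pm1$ for the immune model ($b=2$). The weighted graph is $c_{ij}=\sum_\mu\xi_i^\mu\xi_j^\mu$, for $i\ne j$.

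**Theorem 4.** *For fixed $a,\alpha>0$, the Shannon entropy of $\mathbf c$ obeys*
$$\frac{S}{\alpha N}=(a-1+e^{-a})\log(bN)-a(1-e^{-a})\log a+\big[1-(1+a)e^{-a}\big](1+a-\log\alpha)+O\Big(\frac{\log N}N\Big). \tag{23}$$

*Proof.* Let $\Xi$ be the multiset of patterns with at least two nonzero entries, each taken up to overall sign. Then $\boldsymbol\xi$ determines $\Xi$, and $\Xi$ determines $\mathbf c$. Hence
$$S=S[\boldsymbol\xi]-S[\boldsymbol\xi|\Xi]-S[\Xi|\mathbf c],\qquad S[\boldsymbol\xi]=\alpha N\,[a\log(bN/a)+a]+O(1).$$

Call a pattern *exceptional* if it lies on a cycle of length 4 or 6 in the bipartite graph of patterns and nodes. The expected number of such cycles is bounded. Given a cycle, each of its patterns has on average at most $2+a$ nonzero entries. So the list of exceptional patterns has entropy $O(\log N)$.

Subtract the contribution of these patterns from $\mathbf c$. The other members of $\Xi$ are then supported on the maximal cliques of the remaining graph, and the link weights fix each of them up to sign. Thus $S[\Xi|\mathbf c]=O(\log N)$.

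Let $P_0=e^{-a}+O(1/N)$ and $P_1=ae^{-a}+O(1/N)$ be the probabilities that a pattern has no nonzero entry and exactly one. Put $Q=P_0+P_1$ and $n=|\Xi|$. Given $\Xi$, its members are placed uniformly among the $\alpha N$ positions, with uniform signs. The other positions hold independent patterns, each with entropy $s_*$ given by
$$Qs_*=Q\log Q-P_0\log P_0-P_1\log(P_1/bN).$$
Repeated members of $\Xi$ lower the placement entropy by at most $\log2$ per equal pair, and the expected number of such pairs is bounded. Since $n$ is binomial with mean $\alpha N(1-Q)$, Stirling's formula gives
$$\begin{aligned}S[\boldsymbol\xi|\Xi]&=\Big\langle\log\frac{(\alpha N)!}{(\alpha N-n)!}+n\log b+(\alpha N-n)s_*\Big\rangle+O(1)\\&=\alpha N\Big[(1-Q)\big(\log(b\alpha N)-1\big)-P_0\log P_0-P_1\log\frac{P_1}{bN}\Big]+O(\log N).\end{aligned}$$
Inserting the values of $P_0$ and $P_1$ gives (23). ∎

## 6. Conclusion

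Fixing the expected number of triangles does not make a sparse random graph loopy. It lowers the entropy by only $\frac12m\log(N/k)$ and leaves the typical graph unchanged. Fixing the fourth spectral moment as well does make it loopy, as Roberts and Coolen anticipated. The Lagrange parameters are then of order $\log N$, the triangles are spread over the graph in small cliques, and the entropy follows from a linear programme and a finite-dimensional maximisation.

We have not treated the boundary $q=q_{\min}$, nor ensembles that prescribe moments beyond the fourth. For the latter, (11) is an upper bound, since further constraints can only lower the entropy. Closed paths of length five or more are no longer controlled by the neighbourhood graphs alone, so an exact solution will need a replacement for Lemma 2.
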